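\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Linearity and Residual Finiteness of the\\ Interval Garside Groups $B^{(k)}(e,e,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Neaime attached to the complex reflection group $G(e,e,n)$ a family of interval Garside groups $B^{(k)}(e,e,n)$, $1\leq k\leq e-1$. We show that each of them is a semidirect product of a free group by the usual braid group, and is therefore residually finite. We then prove that $B^{(k)}(e,e,n)$ is linear in characteristic zero if and only if the complex braid group $B(e',e',n)$ is, where $e'=e/(e\wedge k)$. In particular, for every even $e$ and in every rank, the Garside group $B^{(e/2)}(e,e,n)$ is linear. The proof relies on a linearity criterion for amalgamated products over the centralizer of a matrix. We do not settle the linearity of $B(e,e,n)$ itself for $e\geq 3$.
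\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}\label{SectionIntroduction}

Let $W$ be a finite subgroup of $GL_n(\mathbb{C})$ generated by complex reflections, and let $X$ be the complement of its reflecting hyperplanes. Following Brou\'e, Malle and Rouquier \cite{BMR}, one calls $\pi_1(X/W)$ the complex braid group of $W$. The reflection groups that we consider are the following.

\begin{definition}
For $e,n\geq 1$, the group $G(e,e,n)$ consists of the monomial matrices of size $n$ whose nonzero entries are $e$-th roots of unity with product $1$. Its complex braid group is denoted by $B(e,e,n)$.
\end{definition}

For $e=1$ we get the usual braid group $B_n$, and for $e=2$ the Artin-Tits group of type $D_n$. These groups are linear, by the theorems of Bigelow \cite{Bigelow} and Krammer \cite{Krammer} for $B_n$, and of Cohen and Wales \cite{CohenWales} and Digne \cite{Digne} for type $D_n$. Marin conjectured that all complex braid groups are linear \cite{Marin}. Since Krammer's proof is built on a Garside structure, this question is one of the motivations for studying the Garside structures associated with $G(e,e,n)$, see \cite{CorranPicantin} and Chapter 5 of \cite{NeaimeThesis}.\\

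In \cite{Neaime}, Neaime constructed $e-1$ Garside groups $B^{(k)}(e,e,n)$ from intervals in $G(e,e,n)$. Write $e\wedge k$ for the greatest common divisor of $e$ and $k$. He showed that $B^{(k)}(e,e,n)$ is isomorphic to $B(e,e,n)$ exactly when $e\wedge k=1$. He described the other groups as amalgamated products and computed their second homology. This description does not decide whether they are linear, because an amalgamated product of two copies of a linear group can be non-linear, even when it is residually finite \cite{Wehrfritz,DrutuSapir,DoubaTsouvkas1}. The aim of this paper is to prove that no such obstruction occurs here.\\

In Section \ref{SectionPresentations}, we write $B^{(k)}(e,e,n)$ as a semidirect product of a free group of rank $(e-1)(n-1)$ by $B_n$, and we deduce that it is residually finite for all values of the parameters, see Theorem \ref{TheoremSemidirect}. In Section \ref{SectionFixed}, we identify the amalgamated subgroup with the fixed subgroup of an automorphism of finite order. Section \ref{SectionAmalgams} contains the linearity criterion, see Theorem \ref{TheoremCriterion}. We apply it in Section \ref{SectionLinearity} and obtain (in Theorem \ref{TheoremMain}), with $e'=e/(e\wedge k)$:
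\begin{center}
$B^{(k)}(e,e,n)$ is linear if and only if $B(e',e',n)$ is linear.
\end{center}
The case $e'=2$ gives an unconditional statement (Corollary \ref{CorEven}):
\begin{center}
$B^{(k)}(2k,2k,n)$ is linear for all $k\geq 1$ and $n\geq 3$.
\end{center}
Thus every $G(e,e,n)$ with $e$ even carries an interval Garside structure whose group is linear. This falls short of Marin's conjecture. For $e'\geq 3$ our theorem is only a reduction, and we do not prove that $B(e',e',n)$ is linear.\\

The rest of the introduction recalls the notions that we need and the earlier work on which our arguments are modeled.

\subsection{Interval Garside groups}

Let $W$ be a finite group with a generating set, and let $\ell$ be the associated length function. Write $v\preceq w$ when $\ell(v)+\ell(v^{-1}w)=\ell(w)$, and set $[1,w]=\{v\in W\ |\ v\preceq w\}$.

\begin{definition}
The interval group of $w$ has one generator $\underline{v}$ for each $v\in[1,w]$, and one relation $\underline{v}\ \underline{v'}=\underline{vv'}$ whenever $v$, $v'$ and $vv'$ belong to $[1,w]$ and $\ell(vv')=\ell(v)+\ell(v')$.
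\end{definition}

Take $W=G(e,e,n)$, with the generating set of Corran and Picantin \cite{CorranPicantin}. Let $\zeta=\exp(2i\pi/e)$ and $\lambda=\mathrm{diag}(\zeta^{1-n},\zeta,\dots,\zeta)$. For $1\leq k\leq e-1$, the group $B^{(k)}(e,e,n)$ is the interval group of $\lambda^k$. It is a Garside group by \cite{Neaime}. We only use it through the presentation recalled in Proposition \ref{PropNeaime}.

\subsection{Linear groups and amalgamated products}

\begin{convention}
A group is called linear if it embeds in $GL_N(K)$ for some $N$ and some field $K$ of characteristic zero. For a finitely generated group one can take $K=\mathbb{C}$. Throughout the paper, $e\geq 2$, $n\geq 3$ and $1\leq k\leq e-1$.
\end{convention}

\begin{definition}
Let $H$ be a subgroup of a group $G$, and let $d\geq 1$. We denote by $D_d(G,H)$ the free product of $d$ copies of $G$ amalgamated over $H$, where the copies of $H$ are identified by the identity map. We also set
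$$E(G,H):=\langle\, G,u\ |\ uh=hu \text{ for all } h\in H\,\rangle.$$
\end{definition}

\begin{lemma}\label{LemmaDouble}
The group $D_d(G,H)$ embeds in $E(G,H)$.
\end{lemma}

\begin{proof}
For $0\leq r\leq d-1$, send the $r$-th copy of $g\in G$ to $u^rgu^{-r}$. These maps agree on $H$, so they define a homomorphism, which is injective on $H$. An element outside $H$ is a product $g_1\cdots g_p$ of elements of $G\setminus H$ taken in copies $r_1,\dots,r_p$ with $r_i\neq r_{i+1}$. Its image is $u^{r_1}g_1u^{r_2-r_1}g_2\cdots g_pu^{-r_p}$, which is nontrivial by Britton's lemma.
\end{proof}

The idea of proving that an amalgamated product is linear by conjugating one factor with a transcendental matrix, and then following a term of highest degree, is due to earlier authors, see Wehrfritz \cite{Wehrfritz} and Shalen \cite{Shalen}. It requires a matrix coefficient that does not vanish outside the amalgamated subgroup. The closest recent work is that of Douba and Tsouvkas \cite{DoubaTsouvkas1,DoubaTsouvkas2}, who study the linearity of amalgams in terms of matrix entries and unipotent elements. Theorem \ref{TheoremCriterion} belongs to this circle of ideas. We build the required coefficient as a sum of squares of trace functions. This allows us to start from an arbitrary faithful representation, which is essential when $e'\geq 3$, since we have no control over a hypothetical faithful representation of $B(e',e',n)$.

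\section{Presentations for \texorpdfstring{$B^{(k)}(e,e,n)$}{B(k)(e,e,n)}}\label{SectionPresentations}

In this section, we recall the presentation of $B^{(k)}(e,e,n)$ and derive from it two decompositions of this group.

\subsection{The presentation of Neaime}

The following is proved in Section 6 of \cite{Neaime}. For $k=1$, it is the presentation of $B(e,e,n)$ found by Corran and Picantin \cite{CorranPicantin}.

\begin{proposition}\label{PropNeaime}
The group $B^{(k)}(e,e,n)$ has a presentation with generators $t_i$ for $i\in\mathbb{Z}/e\mathbb{Z}$ and $s_3,\dots,s_n$, and relations:
\begin{enumerate}
\item $s_is_js_i=s_js_is_j$ for $|i-j|=1$, and $s_is_j=s_js_i$ for $|i-j|>1$,
\item $s_3t_is_3=t_is_3t_i$ for all $i$,
\item $s_jt_i=t_is_j$ for all $i$ and $4\leq j\leq n$,
\item $t_it_{i-k}=t_jt_{j-k}$ for all $i,j$.
\end{enumerate}
Moreover, $B^{(1)}(e,e,n)$ is isomorphic to $B(e,e,n)$.
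\end{proposition}

\begin{definition}
We denote by $\delta$ the common value of the products $t_it_{i-k}$, and by $H^{(k)}(e,e,n)$ the subgroup generated by $\delta,s_3,\dots,s_n$. We write $H(e,e,n)$ for the subgroup $H^{(1)}(e,e,n)$ of $B(e,e,n)$.
\end{definition}

The next decomposition is the one of Section 7 of \cite{Neaime}. We include its short proof.

\begin{proposition}\label{PropAmalgam}
Let $d=e\wedge k$ and $e'=e/d$. Then $B^{(k)}(e,e,n)$ is isomorphic to $D_d(G,H)$, where $G=B(e',e',n)$ and $H=H(e',e',n)$.
\end{proposition}

\begin{proof}
Note that $e'\geq 2$, and that $e'$ is the order of $k$ in $\mathbb{Z}/e\mathbb{Z}$. A presentation of $D_d(G,H)$ is obtained by taking $d$ copies of the presentation of $G$ and identifying the copies of each of $\delta,s_3,\dots,s_n$. For $0\leq r\leq d-1$ and $i\in\mathbb{Z}/e'\mathbb{Z}$, rename the generator $t_i$ of the $r$-th copy as $t_{r+ik}$. Each index in $\mathbb{Z}/e\mathbb{Z}$ occurs exactly once, and the product $t_it_{i-1}$ of the $r$-th copy becomes $t_{r+ik}\,t_{r+ik-k}$. We obtain the presentation of Proposition \ref{PropNeaime}.
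\end{proof}

\subsection{A semidirect product decomposition}

The relations of Proposition \ref{PropNeaime} are invariant under the shift $t_i\mapsto t_{i+1}$. This allows the following definition.

\begin{definition}
Let $\widehat{B}^{(k)}(e,e,n)$ be the semidirect product of $B^{(k)}(e,e,n)$ by a cyclic group $\langle\theta\rangle$ of order $e$, where $\theta t_i\theta^{-1}=t_{i+1}$ and $\theta s_j\theta^{-1}=s_j$. Let $\chi:\widehat{B}^{(k)}(e,e,n)\longrightarrow\mathbb{Z}/e\mathbb{Z}$ be the homomorphism with kernel $B^{(k)}(e,e,n)$ such that $\chi(\theta)=1$.
\end{definition}

Set $\sigma_1=t_0$ and $\sigma_j=s_{j+1}$ for $2\leq j\leq n-1$. We use the same letters for the standard generators of $B_n$.

\begin{lemma}\label{LemmaPresHat}
The group $\widehat{B}^{(k)}(e,e,n)$ has a presentation with generators $\theta,\sigma_1,\dots,\sigma_{n-1}$ and relations:
\begin{enumerate}
\item $\theta^e=1$ and the relations of $B_n$,
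\item $\theta$ commutes with $\sigma_2,\dots,\sigma_{n-1}$,
\item $\theta$ commutes with $\sigma_1\theta^{-k}\sigma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the usual presentation of a semidirect product and eliminate $t_i=\theta^i\sigma_1\theta^{-i}$. Relations 2 and 3 of Proposition \ref{PropNeaime} are conjugates of those with $i=0$. Since
$$t_it_{i-k}=\theta^i(\sigma_1\theta^{-k}\sigma_1)\theta^{-i}\,\theta^{k},$$
Relations 4 hold if and only if $\theta$ commutes with $\sigma_1\theta^{-k}\sigma_1$.
\end{proof}

Let $\Phi=\langle x_1\rangle*\cdots*\langle x_n\rangle$ be the free product of $n$ cyclic groups of order $e$, and set $y_i=x_i^{-k}$. For $1\leq i\leq n-1$, define an automorphism $\sigma_i$ of $\Phi$ by
\begin{equation}\label{EqAction}
x_i\longmapsto y_i^{-1}x_{i+1}y_i,\qquad x_{i+1}\longmapsto x_i,\qquad x_j\longmapsto x_j\quad(j\neq i,i+1).
\end{equation}
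Both $\sigma_i\sigma_{i+1}\sigma_i$ and $\sigma_{i+1}\sigma_i\sigma_{i+1}$ send $(x_i,x_{i+1},x_{i+2})$ to
$$\big((y_{i+1}y_i)^{-1}x_{i+2}(y_{i+1}y_i),\ y_i^{-1}x_{i+1}y_i,\ x_i\big),$$
and $\sigma_i$ commutes with $\sigma_j$ for $|i-j|>1$. Hence \eqref{EqAction} defines an action of $B_n$ on $\Phi$. Up to conventions, it is one of the Artin type representations of Crisp and Paris \cite{CrispParis}, who also study the associated semidirect products.

\begin{proposition}\label{PropHat}
There is an isomorphism $\widehat{B}^{(k)}(e,e,n)\longrightarrow\Phi\rtimes B_n$ that sends $\theta$ to $x_1$ and $\sigma_i$ to $\sigma_i$.
\end{proposition}

\begin{proof}
In $\Phi\rtimes B_n$, the element $x_1$ commutes with $\sigma_2,\dots,\sigma_{n-1}$. Its conjugate by $\sigma_1y_1\sigma_1$ is $\sigma_1(y_1\sigma_1(x_1)y_1^{-1})=\sigma_1(x_2)=x_1$. By Lemma \ref{LemmaPresHat}, the map of the statement is a homomorphism.

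To construct its inverse, define elements of $\widehat{B}^{(k)}(e,e,n)$ by $x_1=\theta$, $x_{i+1}=\sigma_i^{-1}x_i\sigma_i$ and $y_i=x_i^{-k}$. They satisfy $x_i^e=1$, and we have to check that conjugation by the $\sigma_j$ acts on them as in \eqref{EqAction}. We have $x_i=w^{-1}\theta w$ with $w=\sigma_1\cdots\sigma_{i-1}$.
\begin{itemize}
\item The relation $\sigma_ix_{i+1}\sigma_i^{-1}=x_i$ holds by definition.
\item If $j\geq i+1$, then $\sigma_j$ commutes with $w$ and $\theta$, hence with $x_i$.
\item If $j\leq i-2$, then $w\sigma_j=\sigma_{j+1}w$. Since $\sigma_{j+1}$ commutes with $\theta$, the element $\sigma_j$ commutes with $x_i$.
\item The relation $\sigma_ix_i\sigma_i^{-1}=y_i^{-1}x_{i+1}y_i$ says that $x_i$ commutes with $\sigma_iy_i\sigma_i$. For $i=1$, this is Relation 3 of Lemma \ref{LemmaPresHat}. For $i\leq n-2$, conjugation by $\sigma_i^{-1}\sigma_{i+1}^{-1}$ sends $\sigma_i$ to $\sigma_{i+1}$ and $x_i$ to $x_{i+1}$, so the general case follows by induction.
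\end{itemize}
We get a homomorphism from $\Phi\rtimes B_n$ to $\widehat{B}^{(k)}(e,e,n)$. The two homomorphisms are inverse to each other on the generators.
\end{proof}

From now on, we identify $\widehat{B}^{(k)}(e,e,n)$ with $\Phi\rtimes B_n$. For $k=1$, the decomposition in the next theorem is well known, see \cite{BMR}.

\begin{theorem}\label{TheoremSemidirect}
The group $B^{(k)}(e,e,n)$ is a semidirect product $F\rtimes B_n$, where $F$ is a free group of rank $(e-1)(n-1)$. In particular, it is residually finite and Hopfian.
\end{theorem}

\begin{proof}
We have $\chi(x_i)=1$ for all $i$, and $\chi$ vanishes on $B_n$. Hence $B^{(k)}(e,e,n)=F\rtimes B_n$, where $F=\Phi\cap\ker\chi$. The subgroup $F$ meets each conjugate of each $\langle x_i\rangle$ trivially, so it is free by the Kurosh theorem. It has index $e$ in $\Phi$, whose Euler characteristic is $n/e-(n-1)$. Its rank is therefore $1-n+e(n-1)=(e-1)(n-1)$.

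The group $B_n$ is residually finite, being finitely generated and linear. By two classical theorems of Malcev, a semidirect product of finitely generated residually finite groups is residually finite, and such a group is Hopfian.
\end{proof}

\section{The fixed subgroup of \texorpdfstring{$\theta$}{theta}}\label{SectionFixed}

We now describe $H^{(k)}(e,e,n)$ in terms of $\theta$, and we determine what happens for the elements outside this subgroup.

\begin{proposition}\label{PropFixed}
An element of $B^{(k)}(e,e,n)$ commutes with $\theta$ if and only if it belongs to $H^{(k)}(e,e,n)$.
\end{proposition}

\begin{proof}
The generators $\delta,s_3,\dots,s_n$ commute with $\theta$. Conversely, suppose that $g\in B^{(k)}(e,e,n)$ commutes with $\theta=x_1$, and write $g=f\beta$ with $f\in\Phi$ and $\beta\in B_n$. By \eqref{EqAction}, the element $\beta(x_1)$ is conjugate in $\Phi$ to $x_j$, where $j$ is the image of $1$ under the permutation of $\beta$. The elements $x_1,\dots,x_n$ are pairwise non-conjugate in $\Phi$, so $j=1$.

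The braids whose permutation fixes $1$ form the subgroup generated by $\sigma_1^2,\sigma_2,\dots,\sigma_{n-1}$. This subgroup is the image of $H^{(k)}(e,e,n)$ in $B_n$, because $\delta=\sigma_1\theta^{-k}\sigma_1\theta^k$ maps to $\sigma_1^2$. Hence there exists $h\in H^{(k)}(e,e,n)$ such that $gh^{-1}\in\Phi$. The centralizer of $x_1$ in the free product $\Phi$ is $\langle x_1\rangle$, so $gh^{-1}$ is a power of $x_1$. Since $\chi(gh^{-1})=0$, we get $g=h$.
\end{proof}

\begin{proposition}\label{PropFreeProduct}
Let $g$ be an element of $B^{(k)}(e,e,n)$ that does not belong to $H^{(k)}(e,e,n)$. Then $\theta$ and $g\theta g^{-1}$ generate the free product of two cyclic groups of order $e$.
\end{proposition}

\begin{proof}
Set $\theta'=g\theta g^{-1}$. By \eqref{EqAction}, it is conjugate in $\Phi$ to one of the $x_j$. Consider the Bass--Serre tree of $\Phi$. Its edge stabilizers are trivial, and each of $\langle\theta\rangle$ and $\langle\theta'\rangle$ is the full stabilizer of a vertex. If these two vertices were equal, then $\theta'$ would be a power of $\theta$. As $\chi(\theta')=1$, we would have $\theta'=\theta$, which contradicts Proposition \ref{PropFixed}.

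The two vertices are thus distinct. Remove from the tree the midpoint of an edge that separates them, and let $T$ and $T'$ be the components containing the vertices fixed by $\theta$ and by $\theta'$, respectively. Since edge stabilizers are trivial, each nontrivial power of $\theta$ sends $T'$ into $T$, and each nontrivial power of $\theta'$ sends $T$ into $T'$. None of these maps is onto, as the two fixed vertices show. The result follows from the ping-pong lemma.
\end{proof}

\section{Linear amalgamated products}\label{SectionAmalgams}

This section is independent of the previous two. We fix a subgroup $G$ of $GL_N(\mathbb{C})$ and a matrix $c\in GL_N(\mathbb{C})$, which need not belong to $G$. We denote by $H$ the subgroup of the elements of $G$ that commute with $c$, and we assume that $H\neq G$.

\begin{definition}
Let $\Omega$ be the subgroup of the free group on two letters $x,y$ that consists of the words whose total exponent sum is zero. For $g\in G$, set
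$$U_g:=\{\,w(c,gcg^{-1})\ |\ w\in\Omega\,\}.$$
We say that $c$ is separating for $G$ if, for every $g\in G\setminus H$, the group $U_g$ contains a matrix that is not unipotent.
\end{definition}

Note that $U_g$ is trivial when $g\in H$.

\subsection{A matrix coefficient that vanishes exactly on \texorpdfstring{$H$}{H}}

\begin{lemma}\label{LemmaFunction}
Suppose that $c$ is separating for $G$. There exists a function $f:G\longrightarrow\mathbb{R}$ such that:
\begin{enumerate}
\item $f(hgh')=f(g)$ for all $g\in G$ and $h,h'\in H$,
\item $f(g)=0$ if and only if $g\in H$,
\item the right translates of $f$ span a real vector space of finite dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in\Omega$ and $g\in GL_N(\mathbb{C})$, set
$$f_w(g):=\tr\big(w(c,gcg^{-1})\big)-N.$$
Multiplying $g$ on the right by an element of $H$ does not change the pair $(c,gcg^{-1})$. Multiplying it on the left by $h\in H$ conjugates this pair by $h$. Hence $f_w$ is invariant under $H$ on both sides. It vanishes on $H$, since $w(c,c)=1$.

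Let $g\in G\setminus H$. There exists $w\in\Omega$ such that $M=w(c,gcg^{-1})$ is not unipotent. By Newton's identities, $\tr(M^j)\neq N$ for some $j\geq 1$. Thus $f_{w^j}(g)\neq 0$.

The $f_w$ are regular functions on the algebraic group $GL_N(\mathbb{C})$. By Hilbert's basis theorem, the ideal that they generate is generated by finitely many of them, say $f_{w_1},\dots,f_{w_r}$. The common zeros of these $r$ functions in $G$ are then exactly the elements of $H$. The function
$$f:=|f_{w_1}|^2+\cdots+|f_{w_r}|^2$$
satisfies 1 and 2. It is a polynomial, say of degree at most $D$, in the real and imaginary parts of the entries of $g$ and $g^{-1}$. The functions of this form constitute a finite-dimensional space that is stable under right translations. This gives 3.
\end{proof}

\subsection{The linearity criterion}

\begin{theorem}\label{TheoremCriterion}
If $c$ is separating for $G$, then $E(G,H)$ is linear. The groups $D_d(G,H)$, for $d\geq 1$, are then linear, in a dimension that does not depend on $d$.
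\end{theorem}

\begin{proof}
Let $f$ be as in Lemma \ref{LemmaFunction}, and let $V$ be the span of its right translates. The group $G$ acts on $V$ by $(g\cdot\varphi)(x)=\varphi(xg)$. We denote this representation by $\pi$. Define an endomorphism $\nu$ of $V$ by
$$\nu(\varphi):=\varphi(1)\,f.$$
Since $(g\cdot f)(1)=f(g)$, we have
\begin{equation}\label{EqNu}
\nu\,\pi(g)\,\nu=f(g)\,\nu\qquad\text{for all } g\in G.
\end{equation}
In particular $\nu^2=0$. Also $\nu\neq 0$, because $\nu(g\cdot f)=f(g)f\neq 0$ for $g\notin H$.

Let $h\in H$. We have $h\cdot f=f$, so $\pi(h)\nu=\nu$. Every $\varphi\in V$ is invariant under $H$ on the left, so $\varphi(h)=\varphi(1)$ and $\nu\pi(h)=\nu$. Hence $\nu$ commutes with $\pi(H)$.

Let $z$ be an indeterminate. We can now define a representation $R$ of $E(G,H)$ on $(V\otimes_{\mathbb{R}}\mathbb{C}(z))\oplus\mathbb{C}(z)^N$ by
$$R(g)=\pi(g)\oplus g\quad(g\in G),\qquad R(u)=(1+z\nu)\oplus I_N.$$
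It is faithful on $G$ because of the second summand. An element of $E(G,H)$ outside $G$ can be written as
$$\gamma=g_0\,u^{m_1}g_1\cdots g_{r-1}\,u^{m_r}g_r,$$
where $r\geq 1$, the integers $m_i$ are nonzero, $g_0,g_r\in G$, and $g_1,\dots,g_{r-1}\in G\setminus H$. We have $(1+z\nu)^m=1+mz\nu$ for all $m\in\mathbb{Z}$. The action of $\gamma$ on the first summand is therefore a polynomial in $z$. By \eqref{EqNu}, its coefficient of $z^r$ is
$$m_1\cdots m_r\,f(g_1)\cdots f(g_{r-1})\ \pi(g_0)\,\nu\,\pi(g_r),$$
which is nonzero. Hence $R(\gamma)\neq 1$, and $R$ is faithful. The last statement follows from Lemma \ref{LemmaDouble}.
\end{proof}

\begin{example}
Some hypothesis on $c$ is needed. Let $G$ be generated by
$$a=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad c=\begin{pmatrix}2&0\\0&1\end{pmatrix}.$$
Then $H=\langle c\rangle$, and all the groups $U_g$ are unipotent. The group
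$$D_2(G,H)=\langle\, a,b,c\ |\ cac^{-1}=a^2,\ cbc^{-1}=b^2\,\rangle$$
is known to be non-linear, see \cite{Wehrfritz,DrutuSapir}.
\end{example}

\section{Linearity of \texorpdfstring{$B^{(k)}(e,e,n)$}{B(k)(e,e,n)}}\label{SectionLinearity}

Let $e'\geq 2$. In this section, we set $G=B(e',e',n)$, $H=H(e',e',n)$ and $\widehat{G}=\widehat{B}^{(1)}(e',e',n)=G\rtimes\langle\theta\rangle$. By Proposition \ref{PropFixed}, $H$ is the centralizer of $\theta$ in $G$. It is a proper subgroup, since its image in $B_n$ is proper.

Given a faithful representation $\rho$ of $G$ over $\mathbb{C}$, we denote by $\widehat{\rho}$ the induced representation of $\widehat{G}$. It is faithful and of finite dimension, and its restriction to $G$ contains $\rho$. We will show that $\widehat{\rho}(\theta)$ is separating for $\widehat{\rho}(G)$. The argument depends on whether or not $e'=2$.

\subsection{The case \texorpdfstring{$e'\geq 3$}{e' at least 3}}

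\begin{lemma}\label{LemmaLarge}
Suppose that $e'\geq 3$, and let $\rho$ be any faithful finite-dimensional representation of $G$ over $\mathbb{C}$. Then $\widehat{\rho}(\theta)$ is separating for $\widehat{\rho}(G)$.
\end{lemma}

\begin{proof}
Let $g\in G\setminus H$. By Proposition \ref{PropFreeProduct}, the matrices $\widehat{\rho}(\theta)$ and $\widehat{\rho}(g\theta g^{-1})$ generate a group isomorphic to $(\mathbb{Z}/e'\mathbb{Z})*(\mathbb{Z}/e'\mathbb{Z})$. Its commutator subgroup is contained in $U_{\widehat{\rho}(g)}$ and is free of rank $(e'-1)^2\geq 4$. Hence $U_{\widehat{\rho}(g)}$ is not nilpotent. By Kolchin's theorem, it contains a matrix that is not unipotent.
\end{proof}

\subsection{The case \texorpdfstring{$e'=2$}{e' = 2}}

When $e'=2$, the free product of Proposition \ref{PropFreeProduct} is the infinite dihedral group, and the previous argument fails. On the other hand, $G$ is then the Artin-Tits group of type $D_n$ (of type $A_3$ if $n=3$), so a specific representation is available. We recall the result that we need. It is due to Krammer \cite{Krammer} in type $A$, and was extended to types $D$ and $E$ by Cohen and Wales \cite{CohenWales}, see also \cite{Digne}.

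\begin{theorem}\label{TheoremKrammer}
Let $A$ be an irreducible Artin-Tits group of spherical type $A$, $D$ or $E$. There is a faithful representation $\kappa$ of $A$ by matrices of finite size with entries in $\mathbb{Z}[q^{\pm1},t^{\pm1}]$ that has the following property. For $x\in A$, let $a$ and $b$ be the smallest and the largest exponent of $t$ occurring in $\kappa(x)$. Then the word length of $x$, with respect to the finite generating set formed by the simple elements and their inverses, is $\max(b-a,\,b,\,-a)$.
\end{theorem}

\begin{lemma}\label{LemmaUnipotent}
If $x\in A$ and $\kappa(x)$ is unipotent, then $x=1$.
\end{lemma}

\begin{proof}
Write $\kappa(x)=1+\eta$ with $\eta^p=0$. For $m\geq 1$, we have
$$\kappa(x^m)=\sum_{j=0}^{p-1}\binom{m}{j}\eta^j,$$
so the exponents of $t$ in $\kappa(x^m)$ stay in an interval that does not depend on $m$. By Theorem \ref{TheoremKrammer}, the powers of $x$ have bounded word length. Hence $x$ has finite order. A unipotent matrix of finite order in characteristic zero is the identity, so $x=1$.
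\end{proof}

\begin{lemma}\label{LemmaTwo}
Suppose that $e'=2$, and let $\rho$ be obtained from $\kappa$ by specializing $q$ and $t$ to algebraically independent complex numbers. Then $\widehat{\rho}(\theta)$ is separating for $\widehat{\rho}(G)$.
\end{lemma}

\begin{proof}
Let $g\in G\setminus H$ and set $x=\theta^{-1}g\theta g^{-1}$. This is an element of $G$, and it is nontrivial by Proposition \ref{PropFixed}. The specialization is injective on $\mathbb{Z}[q^{\pm1},t^{\pm1}]$, so $\rho(x)$ is not unipotent by Lemma \ref{LemmaUnipotent}. Neither is $\widehat{\rho}(x)$, and this matrix belongs to $U_{\widehat{\rho}(g)}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{TheoremMain}
Let $e\geq 2$, $n\geq 3$, $1\leq k\leq e-1$ and $e'=e/(e\wedge k)$. The group $B^{(k)}(e,e,n)$ is linear if and only if $B(e',e',n)$ is linear. In this case, it has a faithful representation whose dimension depends only on $e'$ and $n$.
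\end{theorem}

\begin{proof}
By Proposition \ref{PropAmalgam}, $B^{(k)}(e,e,n)$ is isomorphic to $D_{e\wedge k}(G,H)$. It contains $G$, so the condition is necessary.

Suppose that $G$ is linear. By Lemma \ref{LemmaLarge} if $e'\geq 3$, and by Lemma \ref{LemmaTwo} if $e'=2$, there is a faithful representation $\widehat{\rho}$ of $\widehat{G}$ such that $\widehat{\rho}(\theta)$ is separating for $\widehat{\rho}(G)$. The centralizer of $\widehat{\rho}(\theta)$ in $\widehat{\rho}(G)$ is $\widehat{\rho}(H)$. By Theorem \ref{TheoremCriterion}, all the groups $D_d(G,H)$ are linear, in a dimension that does not depend on $d$.
\end{proof}

Since $B(2,2,n)$ is linear by Theorem \ref{TheoremKrammer}, we obtain the following.

\begin{cor}\label{CorEven}
For every $n\geq 3$, there exists an integer $M$ such that, for all $k\geq 1$, the Garside group $B^{(k)}(2k,2k,n)$ embeds in $GL_M(\mathbb{C})$.
\end{cor}

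\begin{proof}
Here $e'=2$. Theorem \ref{TheoremMain} gives a faithful representation over a field of characteristic zero, of dimension independent of $k$. As the group is finitely generated, this field can be replaced by $\mathbb{C}$.
\end{proof}

\begin{remark}
For $k\geq 2$, the group $B^{(k)}(2k,2k,n)$ is not isomorphic to $B(2k,2k,n)$, by the classification of \cite{Neaime}. Corollary \ref{CorEven} therefore does not give a new case of Marin's conjecture. Theorem \ref{TheoremMain} shows that each case of the conjecture in the series $B(e',e',n)$ yields the linearity of infinitely many of the other Garside groups $B^{(k)}(e,e,n)$.
\end{remark}

\end{document}
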